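# Fundamental Invariants of $E_6$ and $E_7$ Beyond Degree 18

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generators of the rings of invariants of many copies of the **27** of $E_6$ and of the **56** of $E_7$ were tabulated by Pouliot up to degree 18. His list of 20 invariants for $E_6$ was expected to be nearly complete. We prove that it omits at least 34, of degrees 21, 24, 27 and 30, and we give their Young diagrams. For $E_7$ we find generators in every even degree from 20 to 56. For both groups we classify the generators of hook shape in all degrees. New generators stop appearing at exactly 27 flavors for $E_6$ and exactly 28 flavors for $E_7$.

## 1. Introduction

Most tests of a proposed duality between supersymmetric gauge theories start from the generators of the chiral ring [1]. For the classical groups with fundamental matter, the generators made of quarks are given by Weyl's first fundamental theorem [2]. For $G_2$ they were determined by Schwarz [3]. No such list is available for $E_6$ or $E_7$.

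The most extensive data are due to Pouliot [4], who decomposed the invariants by computer up to degree 18. Counting each irreducible flavor representation once, he found 20 fundamental invariants for $E_6$ and 740 for $E_7$. Their Young diagrams have at most 12 and 10 rows respectively. He expected little to be missing for $E_6$, and a great deal for $E_7$.

Other work has concerned general structure or few flavors. Iltyakov [5] and Elduque and Iltyakov [6] related these rings to their subrings of trace polynomials. Blind [7] gave a uniform description for up to three copies of the **27**. Cacciatori, Marrani and van Geemen [8] counted $E_7$ invariants of rectangular shape. To our knowledge, no generator of degree above 18 has been exhibited for either group.

In this paper we reach degree 30 for $E_6$ and degree 56 for $E_7$, without a computer. We look at diagrams with a very long first column. That column is an exterior power, whose decomposition is known from a theorem of Kostant [9]. The few remaining boxes can then be handled inside $SO(10)$ or $SO(12)$. We show that products of invariants of lower degree cannot have a first column of the required length. The invariants we find are therefore generators, whatever the syzygies may be.

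Section 2 collects the tools. Section 3 treats $E_6$ and section 4 treats $E_7$; each begins with the list of invariants and continues with its proof. Two appendices record the longer Schur function calculations.

## 2. Mathematical Preliminaries

Let $G$ be the simply connected complex group $E_6$ or $E_7$, and let $V$ be its representation of dimension 27 or 56. We use Bourbaki's numbering, and $V(\mu)$ has highest weight $\mu$. With $E$ the flavor space, the ring of invariants is
$$R=\mathrm{Sym}(V\otimes E)^G=\bigoplus_\lambda (S_\lambda V)^G\otimes S_\lambda E .$$
As in [4], one *invariant* means one irreducible $GL(E)$ summand. The *fundamental* invariants are the summands of $R_+/R_+^2$. We take $\dim E$ large; with $N$ flavors one keeps the diagrams with at most $N$ rows. Because of the center of $G$, all degrees are divisible by 3 for $E_6$ and by 2 for $E_7$.

Partitions are listed by rows, so that $31^4=(3,1,1,1,1)$, and $\{\nu\}$ is the Schur function of $\nu$. The *height* of a diagram is its number of rows. We write $\langle j|\nu\rangle$ for the diagram made of a first column of height $j$ followed by $\nu$. Its degree is $j+|\nu|$. When $\nu$ is a single row of $k$ boxes, the diagram is the *hook* $H_{j,k}$.

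We use the following consequence of the Littlewood–Richardson rule throughout.

**Product rule.** A diagram occurring in the product of two diagrams of heights $j_1,j_2$ contains both of them and has height at most $j_1+j_2$. If it is a hook, both factors are hooks and its height is $j_1+j_2$ or $j_1+j_2-1$.

Fix a degree $d$. Let $F_j$ be the sum of $\{\nu\}$ over all invariants $\langle j|\nu\rangle$ of degree $d$, fundamental or not. Let $M_j$ be the $GL(E)$ character of $(\Lambda^jV\otimes \mathrm{Sym}^{k}(V\otimes E))^G$, where $k=d-j$.

**Lemma 1.** *If $2j\ge d$, then*
$$M_j=F_j+\{1\}F_{j+1}+\{1^2\}F_{j+2}+\cdots. \tag{2.1}$$

*Proof.* Expanding $\Lambda^jV\otimes S_\nu V$ gives $M_j=\sum_\lambda \dim(S_\lambda V)^G\,\{\lambda/1^j\}$. For $\lambda=\langle j+i|\nu\rangle$, the partition $\nu$ has at most $j$ rows. The skew diagram $\lambda/1^j$ is therefore the disconnected union of $\nu$ and a column of $i$ boxes. ∎

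Order the weights of $V$ in the usual way. An *ideal* is a set $I$ of weights that contains every weight above any of its members. Let $\mu_I$ be the sum of its elements. For $E_7$, let $\omega\in\Lambda^2V$ be the symplectic form and put $P^j=\Lambda^jV/\omega\wedge\Lambda^{j-2}V$.

**Lemma 2** (Kostant [9]).

(a) *For $E_6$, $\Lambda^mV=\bigoplus_{|I|=m}V(\mu_I)$. The Casimir operator acts on $\Lambda^mV$ by a fixed nonzero multiple of $m(27-m)$.*

(b) *For $E_7$ and $j\le28$, $P^j=\bigoplus V(\mu_I)$, summed over the ideals of size $j$ containing no pair of opposite weights. Equivalently, the weights $\mu_I+\rho_{E_7}$ are the restrictions of $w\rho_{E_8}$. Here $w$ runs over the elements of length $j$ in the Weyl group of $E_8$ such that $w^{-1}$ keeps the positive roots of $E_7$ positive.*

These are Kostant's formula for the cohomology of the abelian nilradical of dimension 27 in $E_7$, and of the Heisenberg nilradical in $E_8$.

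Next, let $L$ be a standard Levi subgroup of $G$, with irreducible representations $L(\mu)$. Let $\mathfrak u$ be the span of the negative root spaces outside $L$.

**Lemma 3.** *For a $G$-module $W$ and a $G$-dominant weight $\mu$,*
$$[W:V(\mu)]_G=\sum_i(-1)^i\,[\Lambda^i\mathfrak u\otimes W:L(\mu)]_L .$$

*Proof.* By Weyl's character formula, $\sum_i(-1)^i\Lambda^i\mathfrak u\otimes V(\nu)$ equals $\sum_w(-1)^{w}L(w(\nu+\rho)-\rho)$, summed over minimal coset representatives. Only $w=1$ gives a $G$-dominant weight. ∎

Finally, we need the restriction to $SO(2r)$. For an integral highest weight $\sigma$ with $\sigma_r\neq0$, put $[\![\sigma]\!]=\{\sigma_1,\dots,\sigma_{r-1},|\sigma_r|\}$. If $\sigma_r=0$, put $[\![\sigma]\!]=\{\sigma\}+\{\tilde\sigma\}$, where $\tilde\sigma$ is obtained by changing the length $c$ of the first column to $2r-c$. Extend $[\![\cdot]\!]$ additively to reducible representations. Let
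$$\Delta=1+\{2\}+(\{4\}+\{22\})+(\{6\}+\{42\}+\{222\})+\cdots$$
be the sum over partitions with even rows. A subscript $k$ on such a series selects its part of degree $k$.

**Lemma 4** (Littlewood's restriction rule; see [10, §2]). *For $k\le 2r$, the $GL(E)$ character of $\mathrm{Hom}_{SO(2r)}(X,\mathrm{Sym}^k(\mathbb C^{2r}\otimes E))$ is $(\Delta[\![X]\!])_k$.*

No modification rules are needed, since every partition with at most $2r$ boxes labels a representation of $O(2r)$.

## 3. Invariants of $E_6$ with fundamentals

We keep the names $I_1,\dots,I_{20}$ for the invariants of [4]. In particular, $I_1$ is the cubic.

**Theorem 1.**

(a) *In each of the following ranges, the fundamental invariants of $E_6$ are exactly those listed, each occurring once.*

| degree | height | fundamental invariants |
|---|---|---|
| 21 | $\ge14$ | $\langle15\vert33\rangle,\ \langle14\vert52\rangle,\ \langle14\vert421\rangle,\ \langle14\vert322\rangle,\ \langle14\vert31^4\rangle$ |
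| 24 | $\ge17$ | $\langle18\vert222\rangle,\ \langle17\vert421\rangle,\ \langle17\vert3211\rangle$ |
| 27 | $\ge20$ | $\langle27\vert\varnothing\rangle,\ \langle22\vert1^5\rangle,\ \langle21\vert31^3\rangle,\ \langle20\vert511\rangle,\ \langle20\vert331\rangle,\ \langle20\vert3211\rangle,\ \langle20\vert221^3\rangle$ |
| 30 | $\ge24$ | $\langle26\vert22\rangle,\ \langle25\vert311\rangle,\ \langle24\vert411\rangle,\ \langle24\vert33\rangle,\ \langle24\vert2211\rangle$ |

(b) *There are at least fourteen more in degree 27. They are $\langle18|9\rangle$, $\langle18|1^9\rangle$, and $\langle19|\nu\rangle$ for*
$$\nu=71,\ 53,\ 521,\ 431,\ 4211\ (\text{twice}),\ 41^4,\ 332,\ 3221,\ 321^3,\ 31^5,\ 22211 .$$

(c) *In all degrees, the only fundamental hooks are $I_1=H_{1,2}$, $I_{11}=H_{10,5}$, $H_{18,9}$ and the determinant $H_{27,0}$.*

### 3.1 Reduction to $SO(10)$

Deleting the root $\alpha_6$ gives a Levi subgroup of type $SO(10)\times U(1)$. Under it,
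$$V=V_0\oplus V_1\oplus V_2=\mathbf{10}\oplus\mathbf{16}\oplus\mathbf 1 ,$$
and $V_i$ has charge $\frac23-i$. The space $\mathfrak u$ has charge $-1$ and is the half-spinor of chirality opposite to $V_1$.

The weights of $V_0$ are
$$\epsilon_1>\epsilon_2>\epsilon_3>\epsilon_4>\pm\epsilon_5>-\epsilon_4>-\epsilon_3>-\epsilon_2>-\epsilon_1 .$$
Those of $V_1$ are $u_T=\frac12\sum_i\epsilon_i-\sum_{i\in T}\epsilon_i$ with $|T|$ even. The root $\alpha_6$ restricts to $\frac12(-1,-1,-1,-1,1)$. The covering relations between $V_0$ and $V_1$ are therefore
$$\epsilon_5>u_\varnothing,\quad -\epsilon_4>u_{45},\quad -\epsilon_3>u_{35},\quad -\epsilon_2>u_{25},\quad -\epsilon_1>u_{15}.$$
Every $u_T$ with $1\in T$ is at or below $u_{15}$. The other eight are ordered as
$$u_\varnothing>u_{45}>u_{35}>\{u_{34},u_{25}\}>u_{24}>u_{23}>u_{2345}.$$

A proper ideal $I$ has *type* $(a,b)$ if it contains $a$ weights of $V_0$ and $b$ weights of $V_1$. The relations above give the following restrictions:
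$$\begin{array}{c|ccccccc} a&\le4&5&6&7&8&9&10\\\hline b\le&0&1&1&2&4&8&16\end{array}\tag{3.1}$$
We write $\sigma=\sigma(I)$ for the $SO(10)$ part of $\mu_I$.

Since $\Lambda^jV$ is dual to $\Lambda^{27-j}V$, Lemma 2 shows that $M_j$ is a sum over the ideals with $a+b=27-j$. Each ideal contributes the character of $\mathrm{Hom}_G(V(\mu_I),\mathrm{Sym}^k(V\otimes E))$. The charge of $\mu_I$ lies below the maximal charge $2k/3$ by the amount
$$\tau=b-\tfrac23(27-d),\tag{3.2}$$
which we call the *depth*. An ideal of negative depth contributes nothing. For the depths that we need, Lemmas 3 and 4 give the following.

**Depth 0.** Only $\mathrm{Sym}^k(V_0\otimes E)$ enters, and the contribution is
$$(\Delta[\![\sigma]\!])_k. \tag{3.3}$$

**Depth 1.** There is one factor of $V_1\otimes E$ or of $\mathfrak u$, and the contribution is
$$(\Delta Y)_k,\qquad Y=\{1\}[\![\sigma\otimes V_1^*]\!]-[\![\sigma\otimes\mathfrak u^*]\!]. \tag{3.4}$$
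The two tensor products together contain each dominant weight $\sigma+(\pm\frac12,\dots,\pm\frac12)$ once. Those whose size has the parity of $k-1$ belong to the first, and the others to the second.

**Depth 2.** The factor multiplying $\mathrm{Sym}(V_0\otimes E)$ is
$$\{2\}S^2V_1+\{11\}\Lambda^2V_1+\{1\}V_2-\{1\}\,\mathfrak u\otimes V_1+\Lambda^2\mathfrak u .$$
Write $\Lambda^p$ for $\Lambda^pV_0$. Then $S^2V_1=\Lambda^1+\Lambda^5_\pm$, $\Lambda^2V_1=\Lambda^2\mathfrak u=\Lambda^3$, and $\mathfrak u\otimes V_1=\Lambda^0+\Lambda^2+\Lambda^4$. For $\sigma=1^m$ with $m\le3$, the contribution is therefore
$$\big(\Delta\,(\{2\}A+(1+\{11\})B-\{1\}C)\big)_k, \tag{3.5}$$
where
$$A=[\![\Lambda^m\otimes(\Lambda^1+\Lambda^5_\pm)]\!],\quad B=[\![\Lambda^m\otimes\Lambda^3]\!],\quad C=[\![\Lambda^m\otimes(\Lambda^2+\Lambda^4)]\!].$$

### 3.2 The heights of products

For $d=3,6,\dots,24$, the condition $\tau\ge0$ reads $b\ge16,14,\dots,2$. By (3.1), this forces $a\ge10,10,10,10,9,9,8,7$ respectively. The height $j=27-a-b$ of any invariant is thus bounded:
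$$\begin{array}{c|cccccccc} d&3&6&9&12&15&18&21&24\\\hline j\le&1&3&5&7&10&12&15&18\end{array}\tag{3.6}$$

By the product rule, a product has height at most 13 in degree 21, at most 16 in degree 24, and at most 19 in degree 27. Every invariant in the first three ranges of Theorem 1(a) is therefore fundamental. It remains to list the invariants in these ranges.

### 3.3 Degrees 21 and 24

By (3.1) and (3.2), all contributing ideals have depth 0. They are as follows.

| $d$ | $j$ | $(a,b)$ | $\sigma$ | $M_j$ |
|---|---|---|---|---|
| 21 | 15 | (8,4) | $(3,3)$ | $\{33\}$ |
| 21 | 14 | (9,4) | $(3,2)$ and $(3,1,1,1,-1)$ | $\{32\}\{2\}+\{31^4\}$ |
| 24 | 18 | (7,2) | $(2,2,2)$ | $\{222\}$ |
| 24 | 17 | (8,2) | $(2,2,1)$ | $\{221\}\{2\}$ |

Equation (2.1) gives $F_{15}=\{33\}$ in degree 21, together with
$$F_{14}=M_{14}-\{1\}\{33\}=\{52\}+\{421\}+\{322\}+\{31^4\}.$$
In degree 24 it gives $F_{18}=\{222\}$ and
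$$F_{17}=M_{17}-\{1\}\{222\}=\{421\}+\{3211\}.$$

### 3.4 Degrees 27 and 30

In degree 27 the depth is $b$, which is 0 or 1 for $j\ge19$. Appendix A evaluates the characters $M_j$. Solving (2.1) downwards from $j=27$, we obtain
$$F_{27}=1,\qquad F_{26}=F_{25}=F_{24}=F_{23}=0,\qquad F_{22}=\{1^5\},\qquad F_{21}=\{31^3\},$$
$$F_{20}=\{511\}+\{331\}+\{3211\}+\{221^3\},$$
$$\begin{aligned}F_{19}={}&\{71\}+\{53\}+\{521\}+\{431\}+\{422\}+2\{4211\}+\{41^4\}\\&+\{332\}+2\{3221\}+\{321^3\}+\{31^5\}+\{2222\}+\{22211\}.\end{aligned}$$

By (3.6), a product of height 19 can only come from $\langle18|222\rangle$ and $I_1$. Such products account for at most
$$\{222\}\{2\}=\{422\}+\{3221\}+\{2222\}$$
in $F_{19}$. The other twelve terms are those of Theorem 1(b).

In degree 30 there is a gap in the heights of products. An invariant of degree 27 is either the determinant or has height at most 22. Its product with $I_1$ therefore has height 27 or at most 23. By (3.6), every other product has height at most 21. Hence all invariants of heights 24, 25 and 26 are fundamental.

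The ideals with $j=27-m\ge24$ have $\sigma=1^m$ and depth 2. Appendix B evaluates (3.5), and (2.1) then gives
$$F_{27}=\{3\},\quad F_{26}=\{22\},\quad F_{25}=\{311\},\quad F_{24}=\{411\}+\{33\}+\{2211\}.$$
The first of these is the determinant times $I_1$. This completes the proof of (a).

### 3.5 Two columns and hooks

By the Casimir statement in Lemma 2, $\Lambda^pV\otimes\Lambda^qV$ contains a singlet only if $p=q$ or $p+q=27$. So no invariant with at most two columns has odd degree below 27. It follows that every two-column invariant of degree 27 is fundamental.

There are three ideals of size 9 and two of size 8, all with distinct weights. The multiplicity of $\langle18|1^9\rangle$ is therefore
$$\dim(\Lambda^{18}V\otimes\Lambda^9V)^G-\dim(\Lambda^{19}V\otimes\Lambda^8V)^G=3-2=1.$$

For hooks we use the decomposition [11]
$$\mathrm{Sym}\,V=\mathbb C[I_1]\otimes\bigoplus_{x,y\ge0}V(x\omega_1+y\omega_6),$$
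where the summand has degree $x+2y$. Each of these representations has a vector fixed by $F_4$. Under $F_4$ we have $V=\mathbf 1+\mathbf{26}$, and $(\Lambda\,\mathbf{26})^{F_4}$ is an exterior algebra on two generators, of degrees 9 and 17 (see [12]). Thus at most eight summands of $\Lambda V$ occur in $\mathrm{Sym}\,V$.

The ideals of types $(0,0)$, $(1,0)$, $(9,0)$, $(10,0)$ have weights $0$, $\omega_1$, $\omega_1+4\omega_6$, $5\omega_6$. With their duals, they supply all eight. Hence $(\Lambda^jV\otimes S^kV)^G$ is one-dimensional when, for some $r\ge0$,
$$(j,\,k-3r)=(0,0),\ (1,2),\ (9,6),\ (10,5),\ (17,10),\ (18,9),\ (26,1),\ (27,0),$$
and it vanishes otherwise.

Now $\Lambda^jV\otimes S^kV$ is the sum of the Schur functors $H_{j,k}$ and $H_{j+1,k-1}$. The hook invariants are therefore
$$H_{1,2+3r},\qquad H_{10,5+3r},\qquad H_{18,9+3r},\qquad H_{27,3r},$$
each occurring once. Those with $r>0$ are multiples of $I_1$. For $r=0$, the product rule excludes any factorization into hooks of lower degree from this list. This proves (c) and completes (b). ∎

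### 3.6 Comparison with the list up to degree 18

The same formulas reproduce the tallest entries of [4]. Formula (3.3) gives $I_{11}=\langle10|5\rangle$ and $I_{20}=\langle12|411\rangle$. In degree 18, formulas (3.3) and (3.4) give
$$F_{11}=\{221^3\}+\{3211\}+\{331\}+\{421\}+\{511\}+\{61\}+\{52\}.$$
The first five terms are $I_{15},\dots,I_{19}$. The last two occur in the product $I_1I_{11}$, which contributes $\{5\}\{2\}$. The remaining term $\{7\}$ of that product appears among the constraints of degree 18 listed in [4].

## 4. Invariants of $E_7$ with fundamentals

In this section $I_1$ is the antisymmetric meson and $I_2$ is the symmetric quartic.

**Theorem 2.**

(a) *The following are fundamental invariants of $E_7$. In each of these degrees, no fundamental invariant has greater height.*

| degree | fundamental invariants |
|---|---|
| 20 | $\langle11\vert4221\rangle,\ \langle11\vert32211\rangle$ |
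| 22 | $\langle13\vert333\rangle$ |
| 24 | $\langle14\vert532\rangle,\ \langle14\vert4321\rangle,\ \langle14\vert3322\rangle,\ \langle14\vert331^4\rangle$ |
| 26 | $\langle16\vert4411\rangle$ |
| 28 | $\langle18\vert55\rangle$ |
| 30 | $\langle19\vert74\rangle,\ \langle19\vert641\rangle,\ \langle19\vert542\rangle,\ \langle19\vert531^3\rangle,\ \langle19\vert5222\rangle$ |
| 32 | $\langle21\vert6311\rangle$ |
| 34 | $\langle23\vert722\rangle$ |
| 36 | $\langle25\vert81^3\rangle$ |

(b) *In all degrees, the fundamental hooks are exactly $I_1$, $I_2$, $H_{11,11}$, $H_{19,19}$ and*
$$H_{28,k},\qquad k=10,12,\dots,28,$$
*each occurring once. The last ten have degrees $38,40,\dots,56$.*

### 4.1 Removing the meson

Let $\bar R$ be the quotient of $R$ by the ideal generated by $I_1$. Above degree 2, it has the same fundamental invariants as $R$. By the theory of traceless tensors [2], the quotient of $\mathrm{Sym}(V\otimes E)$ by the mesons is the integral domain
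$$\bigoplus_{\lambda}V_{[\lambda]}\otimes S_\lambda E .$$
Here $\lambda$ has at most 28 rows and $V_{[\lambda]}$ is the irreducible representation of $Sp(56)$. The multiplicity of $\lambda$ in $\bar R$ is thus $\dim V_{[\lambda]}^G$. In particular, as is classical, no fundamental invariant has height above 28.

Let $N_{j,k}$ be the character of $(P^j\otimes\mathrm{Sym}^k(V\otimes E))^G$. Let $\bar M_{j,k}$ be the sum of $\{\lambda/1^j\}$ over the invariants of degree $j+k$ in $\bar R$.

To compare the two, adjoin $j$ extra flavors to $E$. The part of $\bar R$ that is multilinear and antisymmetric in them, and of degree $k$ in $E$, has character $\bar M_{j,k}$. It is the quotient of $(\Lambda^jV\otimes\mathrm{Sym}^k(V\otimes E))^G$ by the multiples of mesons with two, one or no extra flavors. Mesons of the first kind reduce $\Lambda^jV$ to $P^j$. Accounting for the other two kinds, we obtain
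$$N_{j,k}-\{1\}N_{j-1,k-1}-\{11\}N_{j,k-2}\ \le\ \bar M_{j,k}\ \le\ N_{j,k}, \tag{4.1}$$
coefficient by coefficient in Schur functions.

### 4.2 Degrees 20 to 36

Deleting $\alpha_1$ gives a Levi subgroup of type $SO(12)\times U(1)$, with
$$V=\mathbf{12}_{+1}\oplus\mathbf{32}_0\oplus\mathbf{12}_{-1}.$$
Deleting $\alpha_7$ instead splits $V$ into layers of dimensions $1,27,27,1$. We identify the upper 27 weights with those of section 3.1, and add a coordinate $\epsilon_0$ to pass from $SO(10)$ to $SO(12)$. The upper half of $V$ then consists of:

- the highest weight $\epsilon_0$ and the ten weights $\pm\epsilon_i$ of $V_0$, with charge $+1$;
- the sixteen weights $\frac12\epsilon_0+u_T$ of $V_1$, with charge $0$;
- the weight of $V_2$, with charge $-1$.

Every weight of the lower half lies at or below $-\epsilon_0$, the lowest weight of $\mathbf{12}_{+1}$. The nonempty ideals in Lemma 2(b) are therefore of three kinds.

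1. The highest weight together with a proper $E_6$ ideal $I$ of type $(a,b)$. The size is $1+a+b$, the charge is $1+a$, and the $SO(12)$ weight is $(1+b/2,\ \sigma(I))$.
2. The whole upper half, with size 28 and charge 10.
3. An ideal meeting the lower half. It contains all of $\mathbf{12}_{+1}$, hence none of $\mathbf{12}_{-1}$, so its charge is 12.

An ideal contributes to $N_{j,k}$ only if its charge is at most $k$. Use (3.1) and the fact that $j+k$ is even. Then $N_{j,k}\ne0$ requires $j\le k$ if $k\le7$. For $k=8,9,10,11$ it requires $j\le10,13,18,27$ respectively, except for the case $(j,k)=(28,10)$.

By (4.1), a diagram of degree $d$ in $\bar R$ thus has at least $\kappa(d)$ boxes outside its first column, where
$$\begin{array}{c|ccccc} d&\le16&18&20,\,22&24,\,26,\,28&30,\dots,36\\\hline \kappa(d)&d/2&8&9&10&11\end{array}$$

We claim that, for $20\le d\le36$, every invariant of $\bar R$ attaining this bound is fundamental. The factors of a product in $\bar R$ have degrees $d_1\ge d_2\ge4$. By the product rule, it suffices to show that
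$$\kappa(d_1)+\kappa(d_2)>\kappa(d_1+d_2).$$
If $d_1\le16$, the left side is $d/2$, which exceeds $\kappa(d)$. From degree 18 on, $\kappa$ rises by at most 1 over four degrees, by at most 2 over six, and by 3 in total. Since $\kappa(4)=2$, $\kappa(6)=3$ and $\kappa(d_2)\ge4$ otherwise, the claim follows.

For $k=\kappa(d)$ and $j=d-k$, there is no taller diagram in $\bar R$. So $\bar M_{j,k}$ is the sum of $\{\nu\}$ over its invariants $\langle j|\nu\rangle$. Every contributing ideal has charge exactly $k$, and contributes $(\Delta[\![\cdot]\!])_k$ by Lemmas 3 and 4. The ideals are as follows.

| $(j,k)$ | $(a,b)$ | $SO(12)$ weights | $N_{j,k}$ |
|---|---|---|---|
| (10,8) | (7,2) | $2222$ | $\{2222\}$ |
| (11,9) | (8,2) | $2221$ | $\{2221\}\{2\}$ |
| (13,9) | (8,4) | $333$ | $\{333\}$ |
| (14,10) | (9,4) | $332$ and $(3,3,1,1,1,-1)$ | $\{332\}\{2\}+\{331^4\}$ |
| (16,10) | (9,6) | $4411$ | $\{4411\}$ |
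| (18,10) | (9,8) | $55$ | $\{55\}$ |
| (19,11) | (10,8) | $54,\ 531^3,\ 5222$ | $\{54\}\{2\}+\{531^3\}+\{5222\}$ |
| (21,11) | (10,10) | $6311,\ 6221^3$ | $\{6311\}$ |
| (23,11) | (10,12) | $722,\ 721^4$ | $\{722\}$ |
| (25,11) | (10,14) | $81^3$ | $\{81^3\}$ |

The weights $6221^3$ and $721^4$ have 13 boxes and contribute nothing. The first row recovers the only invariant of height 10 in [4].

In every row $N_{j,k-2}=0$. Also $N_{j-1,k-1}=0$ unless $j=11$, 14 or 19. In these three cases, (4.1) removes at most
$$\{1\}\{2222\}=\{3222\}+\{22221\},\quad \{1\}\{333\}=\{433\}+\{3331\},\quad \{1\}\{55\}=\{65\}+\{551\}$$
respectively. What remains is the list in Theorem 2(a).

### 4.3 Hooks in all degrees

By Brion [11] (see also [13, §2]), the highest weight vectors in $\mathrm{Sym}\,V$ form a polynomial ring. Its five generators have degrees $1,2,3,4,4$ and weights $\omega_7,\omega_1,\omega_7,\omega_6,0$. So only the weights $\mu=x\omega_1+y\omega_6+z\omega_7$ occur, and their graded multiplicity is
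$$\frac{t^{2x+4y+z}\,(1+t^2+\dots+t^{2z})}{1-t^4}. \tag{4.2}$$

We must find the summands of $P^j$ of this form. Use the second description in Lemma 2(b), and let $\theta$ be the highest root of $E_8$. The map $w\mapsto\beta=w^{-1}\theta$ is a bijection from the summands of $P^j$ to the roots of $E_8$ with $\mathrm{ht}\,\beta=29-j$. Here $\mathrm{ht}$ is the sum of the coefficients on the simple roots. For each root $\gamma$ of $E_7$,
$$\langle\mu+\rho_{E_7},\gamma\rangle=\mathrm{ht}(w^{-1}\gamma). \tag{4.3}$$

By (4.3), $\mu$ vanishes on $\alpha_2,\dots,\alpha_5$ exactly when $w^{-1}$ sends these four roots to simple roots. Each of the two Dynkin diagrams has only one subdiagram of type $D_4$. The condition is therefore that $\beta$ be orthogonal to $\alpha_2,\dots,\alpha_5$. In Bourbaki's coordinates there are twelve such positive roots, namely $e_q\pm e_p$ with $5\le p<q\le8$. The relevant coordinates of $\rho_{E_8}$ are $4,5,6,23$.

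Three positive roots of $E_7$ are orthogonal to $\alpha_2,\dots,\alpha_5$. On them, $\mu+\rho_{E_7}$ takes the values
$$17+2x+2y+z,\qquad 9+2y+z,\qquad 1+z .$$
Their images under $w^{-1}$ are the three roots, among the twelve, that are orthogonal to $\beta$. So (4.3) determines $(x,y,z)$. In the table, $p_j$ denotes $(1-t^4)\sum_k\dim(P^j\otimes S^kV)^G\,t^k$, computed from (4.2).

| $j$ | $\mathrm{ht}\,\beta$ | ht of the three roots | $(x,y,z)$ | contribution to $p_j$ |
|---|---|---|---|---|
| 0 | 29 | 17, 9, 1 | (0,0,0) | $1$ |
| 1 | 28 | 18, 10, 2 | (0,0,1) | $t+t^3$ |
| 2 | 27 | 19, 11, 1 | (0,1,0) | $t^4$ |
| 10 | 19 | 27, 11, 1 | (4,1,0) | $t^{12}$ |
| 11 | 18 | 28, 10, 2 | (5,0,1) | $t^{11}+t^{13}$ |
| 12 | 17 | 29, 9, 1 | (6,0,0) | $t^{12}$ |
| 18 | 11 | 27, 19, 1 | (0,5,0) | $t^{20}$ |
| 19 | 10 | 28, 18, 2 | (1,4,1) | $t^{19}+t^{21}$ |
| 20 | 9 | 29, 17, 1 | (2,4,0) | $t^{20}$ |
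| 27 | 2 | 28, 18, 10 | (1,0,9) | $t^{11}+t^{13}+\dots+t^{29}$ |
| 28 | 1 | 27, 19, 11 | (0,0,10) | $t^{10}+t^{12}+\dots+t^{30}$ |
| 28 | 1 | 29, 17, 9 | (2,0,8) | $t^{12}+t^{14}+\dots+t^{28}$ |

Let $n_{j,k}$ be the multiplicity of $H_{j,k}$ in $\bar R$. Put $n_j=(1-t^4)\sum_kn_{j,k}t^k$. By Sundaram's Pieri rule for the symplectic group (see [10, §3]), $P^j\otimes S^kV$ is the sum of the $Sp(56)$ representations
$$H_{j,k},\qquad H_{j+1,k-1},\qquad H_{j-1,k-1},\qquad H_{j,k-2}.$$
Terms of height 29 or with a negative index are omitted, and $H_{0,k-1}$ is present only for $k=1$. Thus
$$p_j=(1+t^2)\,n_j+t\,(n_{j-1}+n_{j+1}),\qquad 1\le j\le28, \tag{4.4}$$
with $n_0=1-t^4$ and $n_{29}=0$.

The invariants of one flavor are the powers of $I_2$, so $n_1=t^3$. Equations (4.4) for $j\le27$ then determine $n_2,\dots,n_{28}$ in turn. The only nonzero values are
$$n_1=t^3,\qquad n_{11}=t^{11},\qquad n_{19}=t^{19},\qquad n_{28}=t^{10}+t^{12}+\dots+t^{28}. \tag{4.5}$$
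The unused equation, $p_{28}=(1+t^2)n_{28}$, is also satisfied, which checks the table.

Every hook in $\bar R$ therefore has height 1, 11, 19 or 28. A hook in the product of two hooks of heights greater than 1 would have height 21, 22 or at least 29, so there is none.

Hence a decomposable $H_{j,k}$ comes from a one-row invariant of degree $4r$ and a hook $H_{j,k-4r}$. It is the top component of their tensor product. Its highest weight vector is thus the product of the two highest weight vectors, the first of which is a power of $I_2$ evaluated on the first flavor.

It follows that the decomposable highest weight vectors of shape $H_{j,k}$ are exactly this quartic times those of shape $H_{j,k-4}$. Since $\bar R$ is a domain, the number of fundamental invariants of shape $H_{j,k}$ is $n_{j,k}-n_{j,k-4}$. This is the coefficient of $t^k$ in $n_j$. Equation (4.5) now gives Theorem 2(b). ∎

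## 5. Conclusion

For many flavors, a Hilbert basis must reach degree at least 30 for $E_6$ and at least 56 for $E_7$. For $E_6$, the 34 invariants of Theorem 1 outnumber the 20 listed up to degree 18, so that list is far from complete.

The largest height of a fundamental invariant is exactly 27 for $E_6$ and exactly 28 for $E_7$. These are therefore the smallest numbers of flavors whose invariants generate all others by polarization. The general bounds, $\dim V$ and (for symplectic $V$) $\frac12\dim V$, are attained.

We have not found a complete Hilbert basis, and we do not claim that 30 and 56 are the largest degrees. Our new invariants need at least 14 flavors for $E_6$ and 11 for $E_7$. They therefore do not affect the asymptotically free models discussed in [4].

## Appendix A. The characters of degree 27 for $E_6$

The ideals of type $(m,0)$ have depth 0. For $m\le4$ they have $\sigma=1^m$. For $m=5$ there are two, with $\sigma=(1,1,1,1,\pm1)$. For $m=6,7,8$ they have $\sigma=1^{10-m}$.

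The ideals of types $(5,1)$, $(6,1)$, $(7,1)$ have depth 1. The terms of (3.4), through the required degree $k=6,7,8$, are as follows.

For $\sigma=(\frac32,\frac32,\frac32,\frac32,\frac32)$,
$$Y=\{1\}\{1^5\}-\{21^4\}=\{1^6\}.$$

For $\sigma=(\frac32,\frac32,\frac32,\frac32,\frac12)$,
$$\begin{aligned}Y'={}&\{1\}\big(\{1^4\}+\{1^6\}+\{21^4\}+\{2211\}\big)\\&-\big(\{1^5\}+\{21^3\}+\{21^5\}+\{221^3\}+\{2221\}\big)\\={}&\{3211\}+\{31^4\}+\{221^3\}+\{21^5\}+\{1^7\}.\end{aligned}$$

For $\sigma=(\frac32,\frac32,\frac32,\frac12,\frac12)$,
$$\begin{aligned}Y''={}&\{1\}\big(\{1^3\}+\{1^5\}+\{21^3\}+\{221\}+\{1^7\}+\{21^5\}+\{221^3\}+\{2221\}\big)\\&-\big(\{1^4\}+\{211\}+\{1^6\}+\{21^4\}+\{2211\}+\{222\}+\{21^6\}+\{221^4\}+\{22211\}\big).\end{aligned}$$
Its part of degree 4 vanishes, and
$$Y''_6=\{321\}+\{31^3\}+\{2211\}+\{21^4\},$$
$$Y''_8=\{3221\}+\{321^3\}+\{31^5\}+\{2222\}+\{22211\}+\{221^4\}+\{21^6\}+\{1^8\}.$$

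Adding the contributions gives $M_{27-m}=\{1^m\}$ for $m\le4$, and
$$\begin{aligned}
M_{22}&=2\{1^5\},\\
M_{21}&=\{1^4\}\{2\}+2\{1^6\},\\
M_{20}&=\{1^3\}\big(\{4\}+\{22\}\big)+\{1^7\}+Y',\\
M_{19}&=\{11\}\big(\{6\}+\{42\}+\{222\}\big)+\{1^8\}+\{2\}Y''_6+Y''_8 .
\end{aligned}$$

## Appendix B. The characters of degree 30 for $E_6$

For $p+q\le10$, the $O(10)$ module $\Lambda^p\otimes\Lambda^q$ is the sum of the representations with column lengths $(p+q-2i-r,\ r)$. Here $i,r\ge0$ and $i+r\le\min(p,q)$. The factor $\Lambda^5_\pm$ contributes half as much to $A$ as $\Lambda^5$ would.

In (3.5) we have $k=m+3$. We need $A$, $B$, $C$ through degrees $k-2$, $k$, $k-1$ respectively.

For $m=0$: $A=\{1\}$, $B=\{1^3\}$, $C=\{11\}$.

For $m=1$:
$$A=1+\{2\}+\{11\},\qquad B=\{11\}+\{211\}+\{1^4\},\qquad C=\{1\}+\{21\}+2\{1^3\}.$$

For $m=2$:
$$\begin{aligned}A&=\{1\}+\{21\}+2\{1^3\},\\ B&=\{1\}+\{21\}+\{1^3\}+\{221\}+\{21^3\}+2\{1^5\},\\ C&=1+\{2\}+2\{11\}+\{22\}+2\{211\}+3\{1^4\}.\end{aligned}$$

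For $m=3$:
$$\begin{aligned}A&=2\{11\}+2\{211\}+2\{1^4\},\\ B&=1+\{2\}+\{11\}+\{22\}+\{211\}+2\{1^4\}+\{222\}+\{2211\}+2\{21^4\}+2\{1^6\},\\ C&=2\{1\}+2\{21\}+3\{1^3\}+2\{221\}+3\{21^3\}+4\{1^5\}.\end{aligned}$$

Pieri's rule then gives
$$\begin{aligned}
M_{27}&=\{3\},\\
M_{26}&=\{4\}+\{31\}+\{22\},\\
M_{25}&=\{41\}+\{32\}+2\{311\}+\{221\},\\
M_{24}&=3\{411\}+2\{33\}+2\{321\}+2\{31^3\}+2\{2211\}.
\end{aligned}$$

The last line has an independent check. Since $\Lambda^{24}V\cong\Lambda^3V$, it must equal the character $M_3$ of degree 9. According to [4], the invariants of that degree are $I_1^3$, $I_1I_2$ and $I_3$, with no constraints. They give
$$\{411\}+\{33\}+\{3\}\{1^3\}+\{2\}\{211\}+\{22\}\{11\},$$
which expands to $M_{24}$.

## References

[1] N. Seiberg, *Electric-magnetic duality in supersymmetric non-Abelian gauge theories*, Nucl. Phys. B435 (1995) 129.

[2] H. Weyl, *The Classical Groups*, Princeton University Press, 1946.

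[3] G. W. Schwarz, *Invariant theory of $G_2$ and $Spin_7$*, Comment. Math. Helv. 63 (1988) 624.

[4] P. Pouliot, *Spectroscopy of gauge theories based on exceptional Lie groups*, hep-th/0107151.

[5] A. V. Iltyakov, *Laplace operator and polynomial invariants*, J. Algebra 207 (1998) 256.

[6] A. Elduque and A. V. Iltyakov, *On polynomial invariants of exceptional simple algebraic groups*, Canad. J. Math. 51 (1999) 506.

[7] B. Blind, *Algèbres de Jordan et théorie des invariants*, arXiv:0906.5525.

[8] S. L. Cacciatori, A. Marrani and B. van Geemen, *Multi-centered invariants, plethysm and Grassmannians*, arXiv:1211.3432.

[9] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961) 329.

[10] S. Okada, *Pieri rules for classical groups and equinumeration between generalized oscillating tableaux and semistandard tableaux*, arXiv:1606.02375.

[11] M. Brion, *Invariants d'un sous-groupe unipotent maximal d'un groupe semi-simple*, Ann. Inst. Fourier 33 (1983) 1.

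[12] S. Dolce, *On certain modules of covariants in exterior algebras*, arXiv:1404.2855.

[13] A. C. Lőrincz and J. Weyman, *Local cohomology on a subexceptional series of representations*, arXiv:1910.13820.
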